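\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{lmodern}
\usepackage[margin=1.2in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{thmtools}
\usepackage{thm-restate}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\term}{\textbf}
\newcommand{\cat}{{}^\frown}
\newcommand{\rest}{{\upharpoonright}}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\supp}{supp}
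\def\id{\mathrm{id}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\B{\mathbb{B}}
\def\K{\mathcal{K}}
\def\ZFC{\mathsf{ZFC}}

\begin{document}

\title[On the Cofinality of the Symmetric Group]{On the Cofinality of the Symmetric Group: The Rationals, the Cantor Set and the Random Graph All Give the Same Cardinal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The cofinality of a group is the least length of a chain of proper subgroups which exhausts it. The cofinality of $\Sym(\omega)$ is a much studied cardinal whose value is not decided by $\ZFC$, and a problem going back to the 1990s is to compare it with the cofinalities of other large automorphism groups. We prove in $\ZFC$ that the same cardinal is the cofinality of the automorphism groups of the rational order and the random graph, and of the homeomorphism groups of the line and the Cantor set. We also prove that no Polish group which is not locally compact has larger cofinality. The proofs work by turning chains of subgroups into chains of sets of functions closed under composition. We close with an $\omega$-categorical structure for which equality can fail.
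\end{abstract}

\maketitle

\section{Introduction}

One way to measure how hard a group is to build is to ask how long it takes to exhaust it by proper subgroups. If $G$ is not finitely generated, its \term{cofinality}, $\cf(G)$, is the least length of an increasing chain of proper subgroups with union $G$. This is always a regular cardinal.

The central example is the group $\Sym(\omega)$ of all permutations of the natural numbers. Macpherson and Neumann showed that its cofinality is uncountable~\cite{MN}. Sharp and Thomas showed that $\cf(\Sym(\omega))$ and $2^\omega$ can be any two regular uncountable cardinals with the first no larger than the second~\cite{ST1}. So we cannot hope to compute the cofinalities of groups like this one. We can, however, hope to compare them.

In this paper we will show that several groups which look very different from $\Sym(\omega)$ have the same cofinality as it in every model of $\ZFC$. The reason is that these groups can simulate the composition of arbitrary functions on $\omega$, and that this ability is all the cofinality detects. The rest of this introduction states the results and describes what was known before.

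\subsection{Automorphism groups of homogeneous structures}

The problem of comparing $\cf(\Aut(M))$ with $\cf(\Sym(\omega))$, for $M$ a countable $\omega$-categorical structure, comes from the work of Sharp and Thomas; see the survey~\cite{Th97}. The first cardinal is never larger than the second, and Thomas proved that they are equal for the infinite dimensional classical groups over finite fields~\cite{Th96}.

Less was known about the other standard examples. The cofinality was shown to be uncountable for $(\Q,<)$ by Gourion~\cite{Gou} (see also~\cite{DH}), for the random graph by Hodges, Hodkinson, Lascar and Shelah~\cite{HHLS}, and for the countable atomless Boolean algebra by Droste and G\"obel~\cite{DG}. The automorphism group of the last structure is $\Homeo(2^\omega)$. For the random graph, Warner proved that the cofinality is $2^\omega$ under Martin's Axiom~\cite{War}. As far as we know, it has remained open in all three cases whether the cofinality can be smaller than $\cf(\Sym(\omega))$. We will show that it cannot.

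\begin{restatable}{theorem}{thmorder}
\label{thm:order}
The groups $\Aut(\Q,<)$, $\Homeo(\R)$ and $\Homeo(2^\omega)$ all have the same cofinality as $\Sym(\omega)$.
\end{restatable}

\begin{restatable}{theorem}{thmfree}
\label{thm:free}
If $M$ is the infinite Fra\"iss\'e limit of a free amalgamation class in a finite relational language, then $\Aut(M)$ has the same cofinality as $\Sym(\omega)$.
\end{restatable}

Theorem~\ref{thm:free} covers the random graph, the random hypergraphs and the Henson graphs. Everything known about $\cf(\Sym(\omega))$ now transfers to all of these groups. For example, their cofinality is at least the groupwise density number $\mathfrak g$, by Brendle and Losada~\cite{BL}, and at most the dominating number $\mathfrak d$, by Sharp and Thomas~\cite{ST2}.

The case of $\Aut(\Q,<)$ takes the most work. The usual way to prove $\cf(G)\geq\cf(H)$ is to show that $G$ is finitely generated over a homomorphic image of $H$. But $\Aut(\Q,<)$ is torsion free and $\Sym(\omega)$ is generated by involutions, so there is no nontrivial image to start from.

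\subsection{An upper bound}

One of the two inequalities in these theorems holds very generally.

\begin{restatable}{theorem}{thmupper}
\label{thm:upper}
If $G$ is a Polish group which is not locally compact, then $\cf(G)\leq\cf(\Sym(\omega))$.
\end{restatable}

For closed subgroups of $\Sym(\omega)$, this follows from a theorem of Bergman and Shelah~\cite{BS}. For general Polish groups, the closest earlier result we know of is due to Banakh, Repov\v{s} and Zdomskyy~\cite{BRZ}, who bound the cofinality by the cofinality of certain ultrapowers of $\omega$.

\subsection{Chains of functions}

Both the upper and the lower bounds go through a description of $\cf(\Sym(\omega))$ which does not mention groups. We regard $\omega^\omega$ as a monoid under composition.

\begin{restatable}{theorem}{thmmonoid}
\label{thm:monoid}
The cofinality of $\Sym(\omega)$ is the least length of an increasing chain of proper submonoids of $\omega^\omega$ with union $\omega^\omega$.
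\end{restatable}

This is the easiest of our results, and the others are proved by coding. For the upper bound we code arbitrary functions into pairs of group elements. For the lower bound we code arbitrary group elements into functions, in such a way that a few fixed elements of the group can do the decoding.

We do not determine the cofinality for every $\omega$-categorical structure. In section~\ref{sec:other} we give an example showing that the answer is not always $\omega$ or $\cf(\Sym(\omega))$.

\section{Chains of subgroups can compute}
\label{sec:tools}

From now on, $\kappa$ denotes $\cf(\Sym(\omega))$. Maps act on the left, $[x,y]=xyx^{-1}y^{-1}$, and products of linear orders are ordered lexicographically, with the first coordinate most significant. When working with a chain of subgroups or submonoids, we will freely discard an initial segment in order to assume that every member contains finitely many given elements. If the length of the chain has uncountable cofinality, we can do this for countably many elements.

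\subsection{Proof of Theorem~\ref{thm:monoid}}

We need one fact about symmetric groups.

\begin{fact}[{\cite[Lemma 2.4]{MN}}]
\label{fact:mn}
Suppose $\Omega$ is countable, $X\subseteq\Omega$ is infinite and coinfinite, and every permutation of $X$ is the restriction of an element of the subgroup $G\leq\Sym(\Omega)$. Then $\Sym(\Omega)$ is generated by $G$ and one more element.
\end{fact}

The proof below uses Bennett's trick for making a computation reversible~\cite{Ben}: run it, copy the answer, and run it backwards.

\thmmonoid*

\begin{proof}
First let $(M_\alpha)$ be a chain of proper submonoids with union $\omega^\omega$. The permutations $\pi$ with $\pi,\pi^{-1}\in M_\alpha$ form a subgroup, and these subgroups exhaust $\Sym(\omega)$. Using a pairing bijection, let $s(n)=\langle n,0\rangle$ and $r(\langle n,m\rangle)=m$. Every function has the form $r\pi s$ for a permutation $\pi$. So once $r,s\in M_\alpha$, the subgroups are proper, and the chain has length at least $\kappa$.

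Conversely, let $\Omega$ be the disjoint union of $\omega\times\Z\times\Z$ and a countably infinite set, and let $(G_\alpha)_{\alpha<\kappa}$ be a chain of proper subgroups with union $\Sym(\Omega)$. Say that $g\in\Sym(\Omega)$ \term{implements} $f\in\Z^\Z$ if there is a function $\mu$ such that
\[
g(m,n,k)=(\mu(m,n),f(n),k)\quad\text{for all }m,n,k.
\]
Every $f$ is implemented by some $g$, since we can take $\mu$ injective and then extend to a permutation of $\Omega$. So the sets $M_\alpha$ of functions implemented by elements of $G_\alpha$ form a chain of submonoids with union $\Z^\Z$. It remains to see that they are proper.

Suppose $M_\alpha=\Z^\Z$. We may assume that $G_\alpha$ contains permutations $c$ and $s$ with $c(m,n,k)=(m,n,k+n)$ and $s(m,n,k)=(m,k,n)$. If $g\in G_\alpha$ implements $f$, then $e_f=g^{-1}cg$ sends $(m,n,k)$ to $(m,n,k+f(n))$. Hence for every $\pi\in\Sym(\Z)$, the element $(e_{\pi^{-1}})^{-1}s\,e_\pi$ of $G_\alpha$ sends $(0,n,0)$ to $(0,\pi(n),0)$. By Fact~\ref{fact:mn}, some $G_\beta$ is all of $\Sym(\Omega)$, a contradiction.
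\end{proof}

\subsection{Captured sets}

To prove a lower bound, we will show that larger and larger parts of a group must be swallowed by any chain of length less than $\kappa$.

\begin{definition}
A \term{short chain} in a group $L$ is an increasing chain of subgroups with union $L$ whose length is a regular cardinal $\lambda$ with $\omega<\lambda<\kappa$. A set $X\subseteq L$ is \term{captured} in $L$ if every short chain in $L$ has a member which contains $X$. It is \term{uniformly captured} in $L$ if $X^\omega$ is captured in $L^\omega$.
\end{definition}

The following properties are immediate, and we will use them without comment.
\begin{enumerate}
\item Singletons are uniformly captured, and uniformly captured sets are captured. The subgroup generated by countably many captured sets is captured.
\item Both notions are preserved by taking subsets, inverses, products $XY$, and images under homomorphisms.
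\item If $X$ is uniformly captured in $L$ and $I$ is countable, then $X^I$ is uniformly captured in $L^I$.
\item If $L$ is captured in itself and $\cf(L)>\omega$, then $\cf(L)\geq\kappa$.
\end{enumerate}

\subsection{Two ways to generate a group}

The first is a special case of Rosendal's criterion for a comeager orbit. Suppose $H$ and $G$ are Polish groups with a continuous homomorphism $H\to G$, which we suppress from the notation. For a subgroup $V\leq H$, call a nonempty open set $U\subseteq G$ \term{$V$-mixing} if for all nonempty open $W_1,W_2\subseteq U$ there are $h,h'\in V$ such that $h'W_1h^{-1}$ meets $W_2$.

\begin{fact}
\label{fact:coset}
Suppose that the open subgroups of $H$ form a neighborhood basis at $1$, that $G$ is $H$-mixing, and that for every open subgroup $V\leq H$, every nonempty open subset of $G$ contains a $V$-mixing set. Then some double coset $HfH$ is comeager in $G$. Consequently $G=HfHf^{-1}H$.
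\end{fact}

The first conclusion is~\cite[Proposition 3.2]{BMT} applied to the action of $H\times H$ on $G$. The second holds because $G=CC^{-1}$ for any comeager set $C$.

\begin{lemma}
\label{lemma:dense}
Let $G$ be $\Aut(\Q,<)$ acting on the irrationals, the group $\Homeo_+(\R)$ of increasing homeomorphisms acting on $\R$, or $\Homeo(2^\omega)$ acting on $2^\omega$. Let $D$ be a countable dense subset of the space and let $G_D$ be its setwise stabilizer. Then $G=G_DfG_Df^{-1}G_D$ for some $f\in G$.
\end{lemma}

\begin{proof}
In each case, the usual back-and-forth argument shows that $G$ is transitive on ordered pairs of disjoint countable dense sets. Fix $f$ such that $fD$ is disjoint from $D$. Given $g$, choose a countable dense set $D'$ disjoint from $D\cup gD$. There are $k,k'\in G_D$ with $kfD=D'$ and $k'fD=g^{-1}D'$. Then $(kf)^{-1}gk'f\in G_D$.
\end{proof}

\section{Polish groups have chains of length $\kappa$}

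The idea is to describe each element of a Polish group by a function on a countable set, so that a chain of submonoids gives a chain of subgroups. The problem is to show that these subgroups are proper. For this we will code an arbitrary function into two elements of the group, which take turns holding information. This kind of coding comes from work of Groszek and Slaman~\cite{GS} and of Veli\v{c}kovi\'c and Woodin~\cite{VW} on perfect and superperfect sets; see also~\cite{LS}.

\thmupper*

\begin{proof}
Let $d$ be a compatible left-invariant metric on $G$. The metric $d^*(g,h)=d(g,h)+d(g^{-1},h^{-1})$ is complete~\cite[Section 1.2]{BK}. Balls around $1$ are symmetric, so if a closed ball around $1$ were totally bounded for $d$, it would be totally bounded for $d^*$ and hence compact. Since this does not happen, we can recursively choose $\epsilon_n>0$ and $u_{n,i}\in G$, for $n,i\in\omega$, such that
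\[
u_{n,0}=1,\qquad d(1,u_{n,i})<\epsilon_n,\qquad d(u_{n,i},u_{n,j})\geq 10\epsilon_{n+1}\quad\text{for }i\neq j.
\]
For $z\in\omega^\omega$, let $g^n_z=u_{0,z(0)}\cdots u_{n-1,z(n-1)}$ and let $g_z$ be the limit of these elements, if it exists. We have $d(g_z^m,g_z^n)<2\epsilon_n$ for $m\geq n$. By considering the first difference, we get $d(g^n_z,g^n_{z'})>6\epsilon_n$ whenever $z\rest n\neq z'\rest n$. So any point within $\epsilon_n$ of $g_z$ determines $z\rest n$.

\step{Coding a function.} Given $\psi\in\omega^\omega$, we build $z_0,z_1\in\omega^\omega$ and $0=n_0<n_1<\cdots$. Suppose $n_j$ is known and both sequences are defined below $n_j$. Let $b\in\{0,1\}$ be the parity of $j$ and let $g=g^{n_j}_{z_{1-b}}$. Choose $n_{j+1}>n_j$ so large that $d^*(g,gu_{n_{j+1},i})<2^{-j}$ for all $i$. Let $z_b(n_j)$ be a nonzero code for $\psi\rest n_{j+1}$, and let all other values of $z_0$ and $z_1$ on $[n_j,n_{j+1})$ be $0$.

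Both sequences of partial products are Cauchy for $d^*$, so $g_{z_0}$ and $g_{z_1}$ exist. The value $\psi(n)$ can be read off from the last nonzero entry of $z_0\rest(n+1)$ and $z_1\rest(n+1)$. Thus there is a rule, independent of $\psi$, which finds $\psi(n)$ from $n$ and any two points within $\epsilon_{n+1}$ of $g_{z_0}$ and $g_{z_1}$, respectively.

\step{The chain.} Let $D\subseteq G$ be a countable dense set containing $1$, and let $Y=D\times\omega$. Say that $\phi\in Y^Y$ \term{names} $g$ if, for all $(q,k)$, we have $\phi(q,k)=(q',k)$ for some $q'$ with $d(q',gq)<2^{-k}$. If $\phi$ names $g$ and $\phi'$ names $h$, we get a name for $gh$ by adding $1$ to $k$, applying $\phi\phi'$, and subtracting $1$ from $k$.

By Theorem~\ref{thm:monoid}, there is a chain $(M_\alpha)_{\alpha<\kappa}$ of proper submonoids with union $Y^Y$. We may assume they contain the two maps used to shift $k$. Then the sets
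\[
G_\alpha=\{g\mid g\text{ and }g^{-1}\text{ have names in }M_\alpha\}
\]
form a chain of subgroups with union $G$.

\step{The subgroups are proper.} Enumerate $Y$ as $\{y_n\mid n\in\omega\}$. Choose injections $k\colon\omega\to\omega$ and $l\colon D\times\omega\to\omega$ with $2^{-k(n)}\leq\epsilon_{n+1}$ and $l(q,n)\geq k(n)$. Fix $A,B,C\in Y^Y$ such that
\[
A(y_n)=(1,k(n)),\qquad B(q,k(n))=(1,l(q,n)),\qquad C(q',l(q,n))=y_m,
\]
where $m$ is the output of the rule above on $n,q,q'$, whenever there is one. If $\phi_0$ and $\phi_1$ name $g_{z_0}$ and $g_{z_1}$, then $C\phi_1B\phi_0A$ sends each $y_n$ to $y_{\psi(n)}$. So if $G_\alpha=G$ and $A,B,C\in M_\alpha$, then $M_\alpha=Y^Y$, which is impossible.
\end{proof}

All the groups in Theorems~\ref{thm:order} and~\ref{thm:free} are Polish and not locally compact, so only the lower bounds remain.

\section{The random graph is easy}

For free amalgamation classes, we can find an action of $\Sym(\omega)$ over which the automorphism group is finitely generated. A class $\K$ of finite structures has \term{coherent EPPA} if every $A\in\K$ is a substructure of some $B\in\K$ in which each isomorphism $p$ between substructures of $A$ extends to an automorphism $\hat p$, in such a way that $\widehat{pq}=\hat p\hat q$ whenever the domain of $p$ is the range of $q$. In particular, any group action on $A$ extends to $B$.

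\begin{fact}[Siniora and Solecki~\cite{SS}]
\label{fact:eppa}
Every free amalgamation class in a finite relational language has coherent EPPA.
\end{fact}

\begin{lemma}
\label{lemma:free}
Let $M$ be the limit of a relational Fra\"iss\'e class $\K$ with free amalgamation and coherent EPPA. There is a homomorphic image $H\leq\Aut(M)$ of $\Sym(\omega)$ and an $f\in\Aut(M)$ such that $\Aut(M)=HfHf^{-1}H$.
\end{lemma}

\begin{proof}
We will build a structure $N$ with an action of $\Sym(\omega)$ by automorphisms. Each $v\in N$ will have a nonempty finite support $\supp(v)\subseteq\omega$, assigned equivariantly, such that any permutation which fixes $\supp(v)$ pointwise fixes $v$. Write $N_F=\{v\mid\supp(v)\subseteq F\}$.

Start with the empty structure and add the elements with supports of size $n$ at stage $n\geq1$. Let $F_n=\{0,\dots,n-1\}$ and let $A$ be the finite set of elements already built whose support lies in $F_n$. The group $\Sym(F_n)$ acts on $A$. Take the disjoint union of $A$ with the $n^\text{th}$ member of $\K$, on which we let the group act trivially. Let $B$ be a witness to coherent EPPA for this union, so that the action extends to $B$.

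The new elements are the pairs $(j,b)$, where $j\colon F_n\to\omega$ is injective and $b\in B\setminus A$, with $(j\pi,b)$ identified with $(j,\pi b)$ for $\pi\in\Sym(F_n)$. Such an element has the range of $j$ as its support, and $\Sym(\omega)$ acts on the first coordinate. Each $j$ now induces an injection of $B$ into our structure. We declare these injections to be embeddings and add no other relations.

Since each stage consists of free amalgamations, the age of $N$ is $\K$. If $F\subsetneq F'$ are finite, then every partial automorphism of $N_F$ extends to an automorphism of $N_{F'}$. So $N$ is homogeneous, and $N\cong M$. Also, every tuple in a relation has an entry whose support contains the supports of the others. It follows that $N_F\cup N_{F'}$ is always the free amalgam of $N_F$ and $N_{F'}$ over $N_{F\cap F'}$.

Now we apply Fact~\ref{fact:coset}. For $p\in\Aut(N_F)$, let $U_p$ be the set of automorphisms of $N$ extending $p$. Every nonempty open set contains such a set, with $F$ as large as we like. We claim that $U_p$ is $V$-mixing, where $V$ is the pointwise stabilizer of $F$ in $\Sym(\omega)$. Take $U_{p_1},U_{p_2}\subseteq U_p$, where $p_i\in\Aut(N_{F^i})$ and $F\subseteq F^i$. Choose $\sigma\in V$ with $\sigma F^1\cap F^2=F$. Then $\sigma p_1\sigma^{-1}\cup p_2$ is a partial automorphism of $N$, so $\sigma U_{p_1}\sigma^{-1}$ meets $U_{p_2}$. This proves the claim. The case $F=\emptyset$ shows that $\Aut(N)$ is $\Sym(\omega)$-mixing.
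\end{proof}

\thmfree*

\begin{proof}
By Fact~\ref{fact:eppa}, Lemma~\ref{lemma:free} applies. A chain of length less than $\kappa$ which exhausts $\Aut(M)$ has a member containing $H$ and $f$, and this member is $\Aut(M)$. The reverse inequality is Theorem~\ref{thm:upper}.
\end{proof}

\section{The rationals are harder}

Throughout this section, $G=\Aut(\Q,<)$. Our goal is to show that $G$ is uniformly captured in itself.

Here is the plan. We first capture sequences of elements chosen from a countable set, since these can be described by functions on $\omega$. We then capture automorphisms of arbitrarily fast growth. These two steps let us perform an arbitrary automorphism on a copy of $\Q$ in which every point has been replaced by an interval. Finally, we do this at every node of a tree at once, and show that the resulting tree automorphisms generate $G$ with the help of finitely many more elements.

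\subsection{Countable sets}

Let $K$ be the subgroup of $G$ consisting of the elements which are the identity outside $(0,1)$. The next proof uses a standard commutator trick for selecting one term of a sequence, like the one in~\cite{Gal}. We write $\bar g$ for the constant sequence with value $g$.

\begin{lemma}
\label{lemma:countable}
Every countable subset of $K$ is uniformly captured in $G$.
\end{lemma}

\begin{proof}
Fix an order isomorphism $j\colon\Q\to(0,1)\cap\Q$ and let $\phi\colon G\to K$ be the isomorphism it induces. Let $t(x)=x+1$. For $h\in G^\omega$, let $\Pi(h)$ agree with $t^m\phi(h_m)t^{-m}$ on $[m,m+1]$ for each $m\in\omega$, and be the identity on the negative numbers. Then $\Pi\colon G^\omega\to G$ is a homomorphism, and
\[
[\Pi(\bar g),t]=\phi(g),\qquad [t^{-m}\Pi(h)t^m,\phi(t)]=\phi([h_m,t]).
\]
Given $h$, let $h'_m=\Pi(\overline{h_m})$ and $F(h)=\phi(\Pi(h'))$. Then $F\colon G^\omega\to G$ is a homomorphism. Putting $\tau_m=\phi(t^m)$ and $b=\phi^2(t)$, the two identities give $[\tau_m^{-1}F(h)\tau_m,b]=\phi^3(h_m)$.

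The restriction of $j^3$ to $[0,1]$ extends to an element $c^{-1}$ of $G$, and $\phi^3(k)=c^{-1}kc$ for $k\in K$. So if we define the endomorphism $\Delta$ of $G^\omega$ by $\Delta(h)=\overline{F(h)}$, then
\begin{equation}
\label{eq:select}
h\circ g=\bar c\,\bigl[(\tau\circ g)^{-1}\Delta(h)(\tau\circ g),\,\bar b\,\bigr]\,\bar c^{\,-1}\qquad\text{for all }h\in K^\omega\text{ and }g\in\omega^\omega.
\end{equation}

Let $(L_\alpha)$ be a short chain in $G^\omega$. We may assume that every $L_\alpha$ contains $\Delta^k(\bar b)$, $\Delta^k(\bar c)$ and $\Delta^k(\tau)$ for all $k\geq0$. Let
\[
M_\alpha=\{f\in\omega^\omega\mid \Delta^k(\tau\circ f)\in L_\alpha\text{ for all }k\geq0\}.
\]
Apply $\Delta^k$ to~\eqref{eq:select} with $h=\tau\circ f$. We find that $\Delta^k(\tau\circ f\circ g)$ is a word in $\Delta^k(\tau\circ g)$, $\Delta^{k+1}(\tau\circ f)$, $\Delta^k(\bar b)$ and $\Delta^k(\bar c)$. So $M_\alpha$ is a monoid. The union of these monoids is $\omega^\omega$, so by Theorem~\ref{thm:monoid}, $M_\alpha=\omega^\omega$ for all large $\alpha$.

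Finally, let $h\in K^\omega$ enumerate the given countable set. If $M_\alpha=\omega^\omega$ and $\Delta(h)\in L_\alpha$, then by~\eqref{eq:select}, $L_\alpha$ contains $h\circ g$ for every $g$.
\end{proof}

\subsection{Growth}

Call an element of $G$ \term{locally affine} if on each bounded interval it consists of finitely many affine pieces with rational endpoints. For $\Lambda\leq G$, let $\Lambda_\Z$ be the pointwise stabilizer of $\Z$ in $\Lambda$. Recall that $G$ is closed under pointwise minimum and maximum. A subgroup closed under one of these is closed under the other.

\begin{lemma}
\label{lemma:growth}
Suppose $\Lambda\leq G$ is closed under pointwise minimum and contains all locally affine elements. If a short chain $(L_\alpha)$ in $\Lambda^\omega$ has a member containing $(\Lambda_\Z)^\omega$, then it has a member equal to $\Lambda^\omega$.
\end{lemma}

\begin{proof}
Order $\Lambda^\omega$ pointwise. Let $N_\alpha$ be the set of $a\geq1$ in $\Lambda^\omega$ such that $L_\alpha$ contains every $h\in\Lambda^\omega$ with $1\leq h\leq a$. This set is closed under products, by the Riesz decomposition: if $a,b\geq1$ and $1\leq h\leq ab$, then
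\[
h=\max(1,hb^{-1})\cdot\min(h,b),
\]
and the two factors lie between $1$ and $a$ and between $1$ and $b$, respectively.

We claim that every $a\geq1$ lies in some $N_\alpha$. Choose locally affine $p_n$ such that $a_n(p_n(k))\leq p_n(k+1)$ for all $k\in\Z$. If $1\leq h\leq a$, then $h'=p^{-1}hp$ satisfies $k\leq h'_n(k)\leq k+1$ for $k\in\Z$. So there are locally affine $r_n$ which fix $4\Z+2$ pointwise and agree with $h'_n$ on $4\Z$. Writing $h'=r(r^{-1}h')$, we see that $h$ lies in a product of two conjugates of $(\Lambda_\Z)^\omega$ which depend only on $a$. This proves the claim.

For $f\in\omega^\omega$, let $f^+(k)=\max(k,f(0),\dots,f(k))$. Say that $a\geq1$ \term{covers} $f$ if
\[
a_n(k)\geq f^+(k)\quad\text{and}\quad a_n^{-1}(-k)\leq-f^+(k)\qquad\text{for all }n\leq k\text{ in }\omega.
\]
Every $f$ is covered by a sequence of locally affine maps. The identity is covered by $1$, and if $a$ covers $f$ and $b$ covers $g$, then $aba$ covers $f\circ g$. So the functions covered by elements of $N_\alpha$ form a chain of submonoids with union $\omega^\omega$. By Theorem~\ref{thm:monoid}, there is an $\alpha$ such that every function is covered by an element of $N_\alpha$. We may assume that $N_\alpha$ also contains the sequence $s$ given by $s_n(x)=x+2n$.

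Now take any $c\geq1$ in $\Lambda^\omega$. We can find $a\in N_\alpha$ with $a_n(k)\geq c_n(k+1)$ and $a_n^{-1}(-k)\leq c_n^{-1}(-k-1)$ for all $n\leq k$. If $x\geq n$ or $c_n(x)\leq-n$, these inequalities give $c_n(x)\leq a_n(x)$. Otherwise they give $a_n(x)>-n$, and hence
\[
a_ns_na_n(x)>a_n(n)\geq c_n(n+1)>c_n(x).
\]
Thus $c\leq asa$, so $c\in L_\alpha$. Since every $h$ equals $\max(1,h)\max(1,h^{-1})^{-1}$, we have $L_\alpha=\Lambda^\omega$.
\end{proof}

Call $X\subseteq G$ \term{thin} if, for each bounded interval, the elements of $X$ have only countably many different restrictions to it.

\begin{lemma}
\label{lemma:thin}
Every thin set is uniformly captured in $G$.
\end{lemma}

\begin{proof}
Let $X$ be thin. Choose a countable subgroup $\Gamma\leq G$, closed under pointwise minimum, such that on each bounded interval, every element of $X$ and every locally affine map agrees with an element of $\Gamma$. Let $\Lambda$ be the group of all elements of $G$ which agree with some element of $\Gamma$ on each bounded interval. Then $X\subseteq\Lambda$, and $\Lambda$ satisfies the hypotheses of Lemma~\ref{lemma:growth}. So it is enough to show that $\Lambda_\Z$ is uniformly captured in $G$.

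Let $Y\subseteq K$ be the countable set obtained by restricting elements of $\Lambda_\Z$ to intervals $[k,k+1]$ and translating these to $[0,1]$. For each $i<3$, the intervals $(k-1,k+2)$ with $k\equiv i\pmod 3$ are disjoint. Identify each of them with $\Q$ so that $[k,k+1]$ is translated to $[0,1]$. This gives three homomorphisms $G^\Z\to G$, and $\Lambda_\Z$ is contained in the product of the three images of $Y^\Z$. Now apply Lemma~\ref{lemma:countable}.
\end{proof}

\subsection{Moving intervals}

The next lemma is the main coding argument. We will embed $\Q$ in a larger order which has registers for holding instructions. To perform an automorphism, we write a description of it into the registers, apply one fixed automorphism which obeys all possible descriptions, and erase the registers. This moves the copy of $\Q$ correctly but disturbs the intervals around its points. The disturbance turns out to be thin, so we can undo it.

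\begin{lemma}
\label{lemma:blocks}
The set $\{g\times\id\mid g\in G\}$ is uniformly captured in $\Aut(\Q\times\Q,<)$.
\end{lemma}

\begin{proof}
Order $T=\{-1,1\}^{<\omega}$ by comparing the strings $u\cat0$ lexicographically, so that $T\cong\Q$. Let $O=T\cup\{\pm\infty\}$. A \term{subtree} will mean a finite nonempty subset of $T$ closed under initial segments, and an \term{exit} of a subtree $A$ is a string outside $A$ whose parent is in $A$. The cones above the exits are exactly the $|A|+1$ intervals into which $A$ divides $T$.

Let $\B$ be the set of sequences of rationals $(y_0,x_0,\dots,y_n,x_n)$ such that $x_i=\pm1$ for $i<n$ and $x_n\neq\pm1$, ordered lexicographically. The $y_i$ are the registers. The last coordinate of an element can always be varied slightly in either direction, and $\B\cong\Q$. For $\Phi\colon T\to\omega$, define an order embedding $e_\Phi\colon T\to\B$ by
\[
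e_\Phi(u)=(\Phi(\emptyset),u_0,\Phi(u\rest1),u_1,\dots,u_{n-1},\Phi(u),0),\qquad n=|u|.
\]
Write $e$ for $e_\Phi$ when $\Phi$ is identically $0$. Let $C_u$ be the convex set of elements which begin with $(0,u_0,\dots,0,u_{n-1})$. It contains $e(v)$ for every $v$ extending $u$.

\step{Step 1: Write in the registers.} Let $P_\Phi$ be the automorphism of $\B$ which adds $\Phi(x_0,\dots,x_{i-1})$ to $y_i$ for each $i$ such that $y_0=\dots=y_{i-1}=0$. Then $P_\Phi e=e_\Phi$.

For $h\in G^T$, let $\theta(h)$ apply $h_{(x_0,\dots,x_{i-1})}$ to $y_i$ for every $i$. Let $\theta'(h)$ do the same, but only for those $i$ such that some earlier register is nonzero. Both $\theta$ and $\theta'$ are homomorphisms $G^T\to\Aut(\B)$; for $\theta'$, note that the first nonzero register never changes. If $h_u$ is translation by $\Phi(u)$, then $P_\Phi=\theta(h)\theta'(h)^{-1}$. The translations form a thin set, so the set of all $P_\Phi$ is uniformly captured in $\Aut(\B)$.

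\step{Step 2: Build the fixed automorphism.} Enumerate the pairs of subtrees of equal size as $(A_m,A'_m)$, $m\in\omega$. Let $\delta_m\colon T\to\omega$ have value $m$ at $\emptyset$ and $0$ elsewhere. For $v\neq\emptyset$, let $\sigma_m(v)$ be $e_{\delta_m}(v)$ with its last two coordinates deleted.

Consider the part of $\B$ where $y_0=m$, and a subtree $A$ of size $k$. The $k+1$ convex sets $\sigma_m(v)\cat\B$, for $v$ an exit of $A$, alternate with the $k$ points $e_{\delta_m}(u)$, for $u\in A$. What remains is $2k+2$ gaps, including one at each end. Each gap is nonempty, as we see by varying the last coordinate of a neighboring $\sigma_m(v)$, and has no endpoints. So each gap is isomorphic to $\Q$.

Define $f\in\Aut(\B)$ to be the identity where $y_0\notin\omega$. Where $y_0=m$, it sends the pieces for $A_m$ to the corresponding pieces for $A'_m$. On the gaps we use any fixed isomorphisms. If $v$ and $v'$ are corresponding exits, we set
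\[
f(\sigma_m(v)\cat z)=\sigma_m(v')\cat f(z).
\]
This is a recursion on the length of the argument, and induction on length shows that $f$ is increasing and onto.

\step{Step 3: Code an automorphism.} Call $g\in\Aut(T,<)$ \term{tame} if every finite set is contained in a subtree whose image under $g$ is a subtree.

The tame elements form a dense $G_\delta$ set. Indeed, given a finite partial isomorphism, choose large subtrees containing its domain and range. By adding exits one at a time, we can arrange that the two subtrees have equally many elements in corresponding intervals determined by the domain and range. The increasing bijection between them then extends the given map. In particular, every element of $\Aut(T,<)$ is a product of two tame elements.

Suppose $g$ is tame, and choose $m$ with $g(A_m)=A'_m$. For corresponding exits $v$ and $v'$, there is a tame $g^v$ such that $g(v\cat u)=v'\cat g^v(u)$. Define $\Phi$ and $\Psi$ recursively, as follows. They agree with $\delta_m$ on $A_m$ and $A'_m$, respectively, and above $v$ and $v'$ they are the two functions associated with $g^v$. Induction on $|u|$ gives $f(e_\Phi(u))=e_\Psi(g(u))$. Hence
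\[
w=P_\Psi^{-1}fP_\Phi\quad\text{satisfies}\quad we=eg.
\]
The set of all these $w$ is uniformly captured in $\Aut(\B)$, by Step 1.

\step{Step 4: Divide $\B$ into intervals.} For $z\in\B$, let $\rho(z)=\sup\{u\in T\mid e(u)\leq z\}$. If $N$ exceeds the length of $z$, then $z$ lies in no $C_v$ with $|v|=N$. So for each such $v$, the image under $e$ of the cone above $v$ lies on one side of $z$. It follows that $\rho(z)$ is a string of length less than $N$ or $\pm\infty$.

Thus $\rho$ is a monotone map onto $O$. Varying the last coordinate of $z$ slightly does not change $\rho(z)$, so each fiber is isomorphic to $\Q$. Fix such isomorphisms, and use them to identify $\B$ with $O\times\Q$. Since $we=eg$, we have $\rho w=g\rho$, and so
\[
w(o,q)=(g(o),w_o(q))
\]
for some elements $w_o\in G$.

\step{Step 5: Undo the disturbance.} We claim that the set $X$ of all $w_o$, for all $w$ from Step 3 and all $o\in O$, is thin. Let $I=[z,z']$ be contained in one fiber. For large $N$, no $C_v$ with $|v|=N$ contains $z$ or $z'$. No $C_v$ is contained in a fiber, so by convexity these sets miss $I$. For the same reason, when $N$ is large they also miss $w(I)$.

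Outside these sets, $P_\Phi$ and $P_\Psi$ depend only on the values of $\Phi$ and $\Psi$ on strings of length less than $N$. So on $I$, the map $w$ agrees with $P_{\Psi'}^{-1}fP_{\Phi'}$ for some finitely supported $\Phi'$ and $\Psi'$. There are only countably many such maps, and countably many fibers, which proves the claim.

By Lemma~\ref{lemma:thin}, the maps $(o,q)\mapsto(o,x_o^{-1}(q))$, with $x\in X^O$, form a uniformly captured subset of $\Aut(O\times\Q)$. Composing $w$ with one of them gives $g\times\id$. Since every automorphism of $T$ is a product of two tame ones, $\{g\times\id\mid g\in\Aut(O)\}$ is uniformly captured in $\Aut(O\times\Q)$.

\step{Step 6: Allow arbitrary growth.} Each rational interval $[k,k+1]$ is isomorphic to $O$. Applying Step 5 to all even $k$ at once, and then to all odd $k$, shows that $\{g\times\id\mid g\in G_\Z\}$ is uniformly captured in $\Aut(\Q\times\Q)$. Now pull back any short chain in $\Aut(\Q\times\Q)^\omega$ along $g\mapsto g\times\id$, and apply Lemma~\ref{lemma:growth} with $\Lambda=G$.
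\end{proof}

\subsection{Trees}

Let $E$ be a nonempty countable set. A \term{node} is an element of $(\Q\times E)^{<\omega}$. Any family of elements $h_u\in G$, indexed by the nodes, defines a permutation $h$ of the nodes by
\[
h(\emptyset)=\emptyset,\qquad h(u\cat(y,x))=h(u)\cat(h_u(y),x).
\]
These permutations form a group $H(E)$. We call $h_u$ the \term{local action} of $h$ at $u$. Note that $(gh)_u=g_{h(u)}h_u$, and that the action of $h$ on nodes of length $n$ depends only on its local actions at shorter nodes. So we can solve equations in $H(E)$ one level at a time.

For $i<2$, let $H_i$ consist of those $h$ such that $h_u=1$ unless $|u|\equiv i\pmod2$, and $h_u$ depends only on the length and the last entry of $u$. When $|u|\equiv i$, elements of $H_i$ do not change the last entry of $u$. So $H_i$ is a subgroup, isomorphic to a countable power of $G$.

The next lemma says that dependence on the whole of $u$ can be built from dependence on its last entry, somewhat as in Kolmogorov's superposition theorem.

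\begin{lemma}
\label{lemma:super}
There are $f_0,f_1\in H(E)$ such that $H(E)=H_0f_0H_0\cdot H_1f_1H_1$.
\end{lemma}

\begin{proof}
A countable free group $F$ has a left-invariant linear order, and then acts freely on the order $F\times\Q\cong\Q$. So we can choose elements $\gamma_v\in G$, indexed by the nodes, which freely generate a group acting freely on $\Q$. Let $f_i$ have local action $\gamma_v$ at $v$ when $|v|\not\equiv i$, and trivial local action elsewhere.

Given $h$, we find $p_i,p'_i\in H_i$ with $h=p'_0f_0p_0\,p'_1f_1p_1$, one level at a time. Suppose all local actions below level $n$ have been chosen, and let $i\equiv n$. The local actions of $p'_{1-i}f_{1-i}p_{1-i}$ at level $n$ are already determined. So it is enough to show that we can prescribe the local actions of $p'_if_ip_i$ at level $n$ arbitrarily.

This is trivial if $n=0$. Otherwise, let $\alpha(y,x)$ and $\beta(y,x)$ be the local actions of $p_i$ and $p'_i$ at nodes of length $n$ with last entry $(y,x)$; these are ours to choose. If $p_i(u)=v\cat(y,x)$, then
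\[
(p'_if_ip_i)_u=\beta(\gamma_v(y),x)\,\alpha(y,x).
\]
Form a bipartite graph on two copies of $\Q\times E$, with an edge from $(y,x)$ to $(\gamma_v(y),x)$ for each node $v\cat(y,x)$ of length $n$. We have one unknown for each vertex and one equation for each edge. A cycle or a double edge would give a nontrivial reduced word in the $\gamma_v$ with a fixed point. So the graph is a forest, and we can solve the equations by working outward from one vertex in each component.
\end{proof}

To get an action on the rationals, we attach points to the tree. A \term{pattern} is a countable linear order $Z$ whose elements are divided into \term{points} and \term{cells}, with at least one of each and no two points adjacent. Let $E$ be its set of cells. Define $Q(Z)$ to be the set of sequences $u\cat(y,z)$, where $u$ is a node, $y\in\Q$ and $z$ is a point of $Z$, ordered lexicographically. Then $Q(Z)\cong\Q$. The group $H(E)$ acts on it by $h(u\cat(y,z))=h(u)\cat(h_u(y),z)$, and we write $H(Z)$ for the resulting subgroup of $\Aut(Q(Z))$.

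We need two patterns. The pattern $U$ consists of a cell, a point and a cell, in that order. The pattern $Z_*$ is obtained by splitting $\Q$ into two dense sets, regarding the elements of the first as points, and replacing each element of the second by a copy of $U$. By back-and-forth, $Z_*$ is unique up to isomorphism, and $Z_*\cong\Q\times Z_*$.

\begin{lemma}
\label{lemma:tower}
For $Z=Z_*$ and for $Z=U$, the group $H(Z)$ is uniformly captured in $\Aut(Q(Z))$.
\end{lemma}

\begin{proof}
We start with $Z_*$. Let $L$ be the group of automorphisms of the pattern $\Q\times Z_*$. Since $Z_*\cong\Q\times Z_*$, there is a homomorphism $\Aut(\Q\times\Q)\to L$ which sends $g\times\id_\Q$ to $g\times\id_{Z_*}$. By Lemma~\ref{lemma:blocks}, the set of maps $g\times\id_{Z_*}$ is uniformly captured in $L$.

Fix $i<2$, and number the entries of an element of $Q(Z_*)$ starting from $0$. Suppose we have an element $l_{n,a}\in L$ for each $n\equiv i$ and each possible value $a$ of entry $n-1$, using a dummy value if $n=0$. We get an automorphism of $Q(Z_*)$ by applying $l_{n,a}$ to entry $n$ whenever entry $n-1$ is $a$. This defines a homomorphism from a countable power of $L$ to $\Aut(Q(Z_*))$. The families of maps of the form $g\times\id_{Z_*}$ are sent onto $H_i$. So $H_i$ is uniformly captured, and by Lemma~\ref{lemma:super}, so is $H(Z_*)$.

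Now we turn to $U$. Split $\Q$ into dense sets $D_0$ and $D_1$. For $i,j<2$, let $S_{ij}$ be the set of nonempty nodes of length congruent to $i$ modulo $2$ whose last entry $(y,x)$ has $y\in D_j$. Let $H_{ij}$ be the group of elements of $H(U)$ whose local actions are trivial outside $S_{ij}$. Let $R$ be the group of elements whose local actions are trivial except at $\emptyset$. Then
\[
H(U)=R\,H_{00}H_{01}H_{10}H_{11}.
\]
To see this, solve one level at a time. At a level $n\geq1$ with $n\equiv i$, the elements of $H_{i1}$ do not change last entries, so each node is handled by exactly one of $H_{i0}$ and $H_{i1}$.

The group $R$ is uniformly captured by Lemma~\ref{lemma:blocks}. So it is enough to find, for each $i$ and $j$, an isomorphism $Q(U)\cong Q(Z_*)$ which carries $H_{ij}$ into $H(Z_*)$.

Cut each element of $Q(U)$ after every initial segment which lies in $S_{ij}$, and separate the first rational from each piece other than the first. This writes the element as
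\[
\zeta_0\cat y_1\cat\zeta_1\cat\cdots\cat y_k\cat\zeta_k,
\]
where the $y_l$ are rationals and the $\zeta_l$ are strings. Let $Z'$ be the set of possible values of $\zeta_0$. Let $Z''$ be the set of possible values of $\zeta_l$ for $l\geq1$, which does not depend on $l$ or on what comes before. Order both sets lexicographically. Call a string a point if it ends the sequence, and a cell otherwise.

We claim that $Z'\cong Z''\cong Z_*$. In both orders, the cells come in pairs with a single point between them, forming copies of $U$. Call these copies and the remaining points \term{items}. Between any two items, and on either side of any item, there is a set of strings in which some rational coordinate ranges freely over an interval. Every such set contains items of both kinds, since $D_j$ and its complement are dense. This proves the claim.

Identifying $Z'$ with $\Q\times Z_*$ and $Z''$ with $Z_*$ gives an isomorphism $Q(U)\cong Q(Z_*)$. An element of $H_{ij}$ changes only the coordinates $y_l$, each by an element of $G$ which depends on the preceding coordinates. So it becomes an element of $H(Z_*)$.
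\end{proof}

\subsection{From trees to the whole group}

\begin{lemma}
\label{lemma:whole}
The group $G$ is uniformly captured in itself.
\end{lemma}

\begin{proof}
Identify $G$ with $\Aut(Q(U))$. A \term{pair} will mean $(u,r)$, where $u$ is a node and $r\in\Q\cup(\Q+\sqrt2)$. Among the elements of $Q(U)$ which extend $u$, consider the rational coordinate $y$ that follows $u$. A pair determines the cut separating $y<r$ from $y\geq r$, and the cut separating $y\leq r$ from $y>r$. These coincide if $r$ is irrational. If $r$ is rational, the pair also determines the point $u\cat(r,z)$, where $z$ is the point of $U$, and this lies between the two cuts.

The set $D$ of all these cuts is a countable dense set of irrational cuts. We view $G_D$ as the Polish group of automorphisms of the order $Q(U)\cup D$ which preserve $D$. Let $H=H(U)\cap G_D$. This is a closed subgroup of $G_D$, and consists of the elements of $H(U)$ whose local actions preserve $\Q+\sqrt2$. By Lemmas~\ref{lemma:dense} and~\ref{lemma:tower}, it is enough to check that Fact~\ref{fact:coset} applies to $H\leq G_D$.

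Call a finite set of pairs \term{closed} if, whenever it contains $(u\cat(y,x),r)$, it contains $(u,y)$. Call a finite subset $A$ of $Q(U)\cup D$ closed if it consists of the points and cuts determined by a closed set of pairs. Every finite set is contained in a closed one. Each interval into which a closed set $A$ divides $Q(U)\cup D$ consists of everything which extends one node $u$ with next coordinate in one open interval $(r,r')$. This has two consequences.
\begin{enumerate}[(a)]
\item In any of these intervals, we can add to $A$ either a single cut, or a block of the form cut, point, cut, and keep it closed.
\item Given finite sets $F_1$ and $F_2$ disjoint from $A$, there is an $h\in H$ which fixes $A$ pointwise and, within each of these intervals, moves $F_1$ to the left of $F_2$. Just use local actions supported in the relevant intervals $(r,r')$.
\end{enumerate}

For an increasing bijection $p\colon A\to B$ between closed sets which takes points to points and cuts to cuts, let $U_p$ be the set of its extensions in $G_D$. This is nonempty, because points and cuts are both dense.

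We claim that every nonempty open set contains some $U_p$, with $A$ and $B$ as large as we like. Given a finite partial isomorphism $q$, choose large closed sets $A$ and $B$ containing its domain and range. In each two corresponding intervals determined by the domain and range of $q$, use (a) to add blocks until $A$ and $B$ have equally many points. Then add single cuts until the two arrangements of points and cuts agree. The increasing bijection $A\to B$ now extends $q$, which proves the claim.

Finally, let $p_1$ and $p_2$ be finite partial isomorphisms extending $p\colon A\to B$. By (b), choose $h\in H$ fixing $A$ which moves the new elements of the domain of $p_1$ to the left of those of $p_2$ in each interval. Choose $h'$ fixing $B$ which does the same for the ranges. Then $h'p_1h^{-1}\cup p_2$ is a partial isomorphism. So $U_p$ is $V$-mixing whenever $V$ contains the pointwise stabilizers of $A$ and $B$. Taking $p$ empty shows that $G_D$ is $H$-mixing.
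\end{proof}

\subsection{Proof of Theorem~\ref{thm:order}}

We now have everything we need for the rationals and the line. The Cantor set takes one more application of Fact~\ref{fact:coset}.

\thmorder*

\begin{proof}
By Theorem~\ref{thm:upper}, we only need lower bounds. We know that $\cf(G)>\omega$~\cite{Gou,DH}, so $\cf(G)\geq\kappa$ by Lemma~\ref{lemma:whole}. By Lemma~\ref{lemma:dense} with $D=\Q$, the group $\Homeo(\R)$ is generated by a copy of $G$, one more increasing homeomorphism and a reflection. So its cofinality is also at least $\kappa$.

The group $\Homeo(2^\omega)$ has uncountable cofinality~\cite{DG}, so it remains to show that it is captured in itself. Let $H=H(E)$, where $E$ has one element, and identify the set of nodes with $D=\Q^{<\omega}$. By Lemma~\ref{lemma:whole}, countable powers of $G$ are captured in themselves. By Lemma~\ref{lemma:super}, so is $H$.

Let $X=\Q^{\leq\omega}$. For a finite subtree $A$ of $D$, let $r_A\colon X\to A$ send each sequence to its longest initial segment in $A$. With the topology generated by the fibers of these maps, $X$ is a Cantor space, $D$ is dense in it, and $H$ acts by homeomorphisms. Let $G'$ be the group of homeomorphisms which preserve $D$ and fix $\emptyset$. It is Polish in the topology of pointwise convergence on $D$ and on the clopen sets. It has countable index in the stabilizer of $D$. So by Lemma~\ref{lemma:dense}, it is enough to check that Fact~\ref{fact:coset} applies to $H\leq G'$.

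For a bijection $p\colon A\to B$ between finite subtrees with $p(\emptyset)=\emptyset$, let
\[
U_p=\{g\in G'\mid g\rest A=p\text{ and }r_Bg=pr_A\}.
\]
This is open. It is nonempty because, by back-and-forth, any two Cantor spaces with a countable dense set and a marked point in that set are isomorphic.

We claim that every nonempty open set contains some $U_p$, with $A$ and $B$ as large as we like. A basic neighborhood of $g$ is given by a large finite subtree $A_0$, and specifies the images of each $a\in A_0$ and of each fiber $r_{A_0}^{-1}(a)$. Choose a large finite subtree $B\supseteq g(A_0)$ such that each $g(r_{A_0}^{-1}(a))$ is a union of fibers of $r_B$. Form $A$ by adding to $A_0$ one new child of $a$ for each element of $B\cap g(r_{A_0}^{-1}(a))$ other than $g(a)$. The resulting bijection $p\colon A\to B$ is as required.

Finally, suppose $U_{p_1},U_{p_2}\subseteq U_p$, where $p_i\colon A_i\to B_i$, $A\subseteq A_i$ and $B\subseteq B_i$. Using local actions at the nodes of $A$, choose $h\in H$ which fixes $A$ pointwise and satisfies $h(A_1)\cap A_2=A$. Choose $h'$ in the same way for $B$. Replacing $p_1$ by $h'p_1h^{-1}$, we may assume that $A_1\cap A_2=A$ and $B_1\cap B_2=B$.

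Now $p_1\cup p_2$ is a bijection between subtrees. For $a\in A_2\setminus A$, we have
\[
r_{B_1}(p_2(a))=r_B(p_2(a))=p(r_A(a))=p_1(r_{A_1}(a)),
\]
and the same holds with the indices exchanged. Hence $U_{p_1\cup p_2}\subseteq U_{p_1}\cap U_{p_2}$. So $U_p$ is $V$-mixing whenever $V$ contains the pointwise stabilizers of $A$ and $B$. Taking $A=B=\{\emptyset\}$ shows that $G'$ is $H$-mixing.
\end{proof}

\section{Other $\omega$-categorical structures}
\label{sec:other}

Our results might suggest that the automorphism group of an $\omega$-categorical structure has cofinality $\kappa$ as soon as it has uncountable cofinality. This is not provable, because a compact quotient can get in the way. The example uses the method of Cherlin and Hrushovski for producing profinite quotients of oligomorphic groups (see~\cite{EH}), together with the following result of Koppelberg and Tits and of Koppelberg.

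\begin{fact}[{see~\cite[Theorem 1.4]{SST}}]
\label{fact:kt}
If $F$ is a nontrivial finite perfect group, then $\cf(F^\omega)=\omega_1$.
\end{fact}

\begin{theorem}
There is a countable $\omega$-categorical structure $M$ with $\cf(\Aut(M))=\omega_1$. Hence it is consistent that $\omega<\cf(\Aut(M))<\cf(\Sym(\omega))$.
\end{theorem}

\begin{proof}
Let $\K$ be the class of finite sets in which each nonempty tuple of distinct elements has one of five colors. In each arity, we represent four of the colors by relations and the fifth by their absence. Then $\K$ is a free amalgamation class. It has coherent EPPA, since for $A\in\K$ we can apply Fact~\ref{fact:eppa} to the language of arities at most $|A|$ and leave the other relations empty. Let $M_0$ be its limit. By Lemma~\ref{lemma:free}, $\Aut(M_0)$ has uncountable cofinality.

Let $L$ be the group of permutations of $M_0$ which induce an even permutation of the five colors in each arity. It is closed and contains the oligomorphic group $\Aut(M_0)$. So $L=\Aut(M)$ for some $\omega$-categorical $M$. By uniqueness of the Fra\"iss\'e limit, the natural map $L\to A_5^\omega$ is onto, and its kernel is $\Aut(M_0)$.

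By Fact~\ref{fact:kt}, we can pull back a chain from the quotient to get $\cf(L)\leq\omega_1$. On the other hand, a countable chain which exhausts $L$ has a member which contains the kernel and maps onto the quotient, and this member is $L$. So $\cf(L)=\omega_1$. The last statement follows because $\kappa>\omega_1$ is consistent~\cite{ST1}.
\end{proof}

We know of no other way for the cofinality to be uncountable but less than $\kappa$. This leads us to the following conjecture.

\begin{conjecture}
For every countably infinite $\omega$-categorical structure $M$, the cofinality of $\Aut(M)$ is $\omega$, $\omega_1$ or $\cf(\Sym(\omega))$.
\end{conjecture}

\begin{thebibliography}{HHLS93}

\bibitem[BRZ11]{BRZ} T. Banakh, D. Repov\v{s} and L. Zdomskyy. On the length of chains of proper subgroups covering a topological group. \emph{Arch. Math. Logic} 50, 2011.

\bibitem[BK96]{BK} H. Becker and A. S. Kechris. \emph{The Descriptive Set Theory of Polish Group Actions}. Cambridge University Press, 1996.

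\bibitem[Ben73]{Ben} C. H. Bennett. Logical reversibility of computation. \emph{IBM J. Res. Develop.} 17, 1973.

\bibitem[BMT17]{BMT} I. Ben Yaacov, J. Melleray and T. Tsankov. Metrizable universal minimal flows of Polish groups have a comeagre orbit. \emph{Geom. Funct. Anal.} 27, 2017.

\bibitem[BS06]{BS} G. M. Bergman and S. Shelah. Closed subgroups of the infinite symmetric group. \emph{Algebra Universalis} 55, 2006.

\bibitem[BL03]{BL} J. Brendle and M. Losada. The cofinality of the infinite symmetric group and groupwise density. \emph{J. Symbolic Logic} 68, 2003.

\bibitem[DG05]{DG} M. Droste and R. G\"obel. Uncountable cofinalities of permutation groups. \emph{J. London Math. Soc.} 71, 2005.

\bibitem[DH05]{DH} M. Droste and W. C. Holland. Generating automorphism groups of chains. \emph{Forum Math.} 17, 2005.

\bibitem[EH90]{EH} D. M. Evans and P. R. Hewitt. Counterexamples to a conjecture on relative categoricity. \emph{Ann. Pure Appl. Logic} 46, 1990.

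\bibitem[Gal95]{Gal} F. Galvin. Generating countable sets of permutations. \emph{J. London Math. Soc.} 51, 1995.

\bibitem[Gou92]{Gou} C. Gourion. \`A propos du groupe des automorphismes de $(\Q,\leq)$. \emph{C. R. Acad. Sci. Paris S\'er. I Math.} 315, 1992.

\bibitem[GS98]{GS} M. J. Groszek and T. A. Slaman. A basis theorem for perfect sets. \emph{Bull. Symbolic Logic} 4, 1998.

\bibitem[HHLS93]{HHLS} W. Hodges, I. Hodkinson, D. Lascar and S. Shelah. The small index property for $\omega$-stable $\omega$-categorical structures and for the random graph. \emph{J. London Math. Soc.} 48, 1993.

\bibitem[LS23]{LS} P. Lutz and B. Siskind. Part 1 of Martin's Conjecture for order-preserving and measure-preserving functions. arXiv:2305.19646, 2023.

\bibitem[MN90]{MN} H. D. Macpherson and P. M. Neumann. Subgroups of infinite symmetric groups. \emph{J. London Math. Soc.} 42, 1990.

\bibitem[SST96]{SST} J. Saxl, S. Shelah and S. Thomas. Infinite products of finite simple groups. \emph{Trans. Amer. Math. Soc.} 348, 1996.

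\bibitem[ST94]{ST1} J. D. Sharp and S. Thomas. Uniformization problems and the cofinality of the infinite symmetric group. \emph{Notre Dame J. Formal Logic} 35, 1994.

\bibitem[ST95]{ST2} J. D. Sharp and S. Thomas. Unbounded families and the cofinality of the infinite symmetric group. \emph{Arch. Math. Logic} 34, 1995.

\bibitem[SS20]{SS} D. Siniora and S. Solecki. Coherent extension of partial automorphisms, free amalgamation and automorphism groups. \emph{J. Symbolic Logic} 85, 2020.

\bibitem[Tho96]{Th96} S. Thomas. The cofinalities of the infinite dimensional classical groups. \emph{J. Algebra} 179, 1996.

\bibitem[Tho97]{Th97} S. Thomas. Cofinalities of infinite permutation groups. In \emph{Advances in Algebra and Model Theory}, Gordon and Breach, 1997.

\bibitem[VW98]{VW} B. Veli\v{c}kovi\'c and W. H. Woodin. Complexity of reals in inner models of set theory. \emph{Ann. Pure Appl. Logic} 92, 1998.

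\bibitem[War01]{War} S. Warner. The cofinality of the random graph. \emph{J. Symbolic Logic} 66, 2001.

\end{thebibliography}

\end{document}
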